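# Continuity for nonlocal filtration equations with an arbitrary monotone nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t\beta(u)+\mathcal Lu\ni0$, where $\mathcal L$ is a linear or $p$-Laplace type nonlocal operator with a measurable kernel. We prove that locally bounded weak solutions are continuous for every strictly increasing graph $\beta$. This condition is also necessary. We give an explicit modulus of continuity, which is $1/|\log r|$ for Stefan problems, and show that no larger power of the logarithm works in all dimensions. When $d\beta$ is doubling, solutions are locally Hölder continuous. This includes $\beta(u)=|u|^{q-1}u$ for all $q>0$ and $p>1$.

## 1. Introduction

### 1.1. Setting

Fix $N\ge1$, $0<s<1<p<\infty$ and $\Lambda\ge1$. We call these numbers the *data*. Put
$$\sigma=sp,\qquad \Phi(a)=|a|^{p-2}a,\qquad Df(x,y)=f(x)-f(y).$$
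Let $K(x,y,t)=K(y,x,t)$ be measurable, with
$$\frac{\mathbf 1_{\{|x-y|\le1\}}}{\Lambda|x-y|^{N+\sigma}}\le K(x,y,t)\le\frac{\Lambda}{|x-y|^{N+\sigma}}.$$
For $B\subset\mathbb R^N$ set
$$\mathcal E^B_t(f,\zeta)=\frac12\iint_{B\times B}\Phi(Df)\,D\zeta\;K\,dx\,dy .$$

A maximal monotone graph $\beta$ is strictly increasing, with jumps allowed, exactly when $\varphi=\beta^{-1}$ is a continuous nondecreasing function. We therefore write the equation as
$$\partial_tv+\mathcal Lu=0,\qquad u=\varphi(v)\qquad\text{in }\Omega\times I,\tag{1.1}$$
where $\Omega\subset\mathbb R^N$ is open and $I$ is an open interval.

A **solution** is a pair $(u,v)$ with the following properties:

- $v\in L^\infty_{\rm loc}(\Omega\times I)$, $u$ is measurable on $\mathbb R^N\times I$, and $u=\varphi(v)$ in $\Omega\times I$;
- $u\in L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega))$;
- the tail $\mathcal T(t)=\int_{\mathbb R^N}|u(y,t)|^{p-1}(1+|y|)^{-N-\sigma}dy$ belongs to $L^1_{\rm loc}(I)$;
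- $\iint v\,\partial_t\zeta=\int\mathcal E_t^{\mathbb R^N}(u,\zeta)\,dt$ for all $\zeta\in C_c^\infty(\Omega\times I)$.

Solutions may change sign and need not be limits of regularized solutions.

### 1.2. Previous results

**One singular level.** De Pablo, Quirós and Rodríguez [1] treat $p=2$ with time-independent kernels. They prove that bounded solutions in the whole space are continuous if $\beta\in C^1$ and $c|r|^{k}\le\beta'(r)\le C$ on the range of $u$, for some $k>0$. They obtain Hölder continuity at each point if, in addition,
$$\beta'(r)\asymp|r|^{q-1}h(|r|),\qquad h\text{ slowly varying at }0.\tag{1.2}$$
They note that their method does not give uniform Hölder continuity for sign-changing solutions. Degenerate analogues are in [1, 2].

**Pure powers, $\beta(u)=|u|^{q-1}u$.** For $p=2$, Kim, Lee and Prasad [3] proved local Hölder continuity. Z. Li [4] proved continuity for $\mathcal T\in L^1$, and Hölder continuity for $\mathcal T\in L^\gamma$, $\gamma>1$.

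For $p\ne2$, Hölder continuity is known for $q=1$ [5], for $q=p-1$ [6], for $p>2$ and $q<p-1$ [7], and in part of the mixed range [8]. Savchenko, Skrypnik and Yevgenieva [9] treat the two mixed ranges under the restrictions
$$sp+N(p-2)>0\quad(p<2,\ q<p-1),\qquad spq+N(p-1-q)>0\quad(p>2,\ q>p-1).\tag{1.3}$$
They remark that their tools also apply when $p<2$ and $q>p-1$. For the second-order equation, bounded discontinuous solutions exist beyond the thresholds given by (1.3) with $s=1$ [10].

**One jump.** Continuity for the nonlocal two-phase Stefan problem is due to Athanasopoulos and Caffarelli [11], and to the same authors with Milakis [12]. For $p>2$, Kim, Lee and Prasad [13] construct solutions with modulus $|\log r|^{-\varsigma}$, where $\varsigma\in(0,\frac12)$ depends on the data.

For second-order equations, continuity is known for graphs with Lipschitz inverse when the operator is the Laplacian [14], and for finitely many jumps with measurable coefficients [15]. I know of no nonlocal result for general $\beta$.

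### 1.3. New results

The results are local, so we assume that $I$ is bounded, $\mathcal T\in L^1(I)$, and $a_0\le v\le b_0$ in $\Omega\times I$. Let
$$\varpi(d)=\sup\{|\varphi(a)-\varphi(b)|:\ a,b\in[a_0,b_0],\ |a-b|\le d\}.$$

**Theorem A.** *Let $\varphi$ be any continuous nondecreasing function, and let $(u,v)$ solve (1.1).*

*(a) The function $u$ has a continuous representative in $\Omega\times I$.*

*(b) If $\mathcal T\in L^\gamma(I)$ for some $\gamma>1$, and $\mathcal K\subset\Omega\times I$ is compact, then*
$$|u(z)-u(z')|\le C\,\varpi\!\left(\frac1{\log(1/|z-z'|)}\right)\qquad\text{for }z,z'\in\mathcal K,\ 0<|z-z'|<1.$$
*Here $C$ depends only on the data, $\Omega\times I$, $\mathcal K$, $\gamma$, a bound for $\|\mathcal T\|_{L^\gamma}$, and the numbers $a_0,b_0,\varphi(a_0),\varphi(b_0)$.*

The hypothesis on the nonlinearity cannot be weakened. If $\beta\equiv c$ on an interval, then $v\equiv c$ and any measurable $u=u(t)$ with values in that interval solve the equation. Hence **all locally bounded weak solutions are continuous if and only if $\beta$ is strictly increasing.**

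**Theorem B.** *Suppose that $\varphi$ is strictly increasing on $[a_0,b_0]$ and that its inverse satisfies*
$$C_\beta^{-1}\le\frac{\beta(k+h)-\beta(k)}{\beta(k)-\beta(k-h)}\le C_\beta\qquad\text{whenever }h>0,\ k\pm h\in[\varphi(a_0),\varphi(b_0)].\tag{D}$$
*If $\mathcal T\in L^\gamma(I)$ with $\gamma>1$, then $u,v\in C^\alpha_{\rm loc}(\Omega\times I)$, where $\alpha>0$ depends only on the data, $C_\beta$ and $\gamma$.*

*Condition (D) holds if $\beta$ is continuous, is $C^1$ with $\beta'>0$ away from $0$, and satisfies (1.2) near $0$ for some $q>0$.*

This gives the uniform Hölder continuity that is missing in [1]. It also covers $\partial_t(|u|^{q-1}u)+\mathcal Lu=0$ for **all** $p>1$, $q>0$ and $s\in(0,1)$. Thus the restrictions (1.3) are unnecessary, and the discontinuous solutions of [10] have no nonlocal analogue.

If $\varphi$ is Lipschitz, as in Stefan problems with any number of phases, Theorem A gives the modulus $1/|\log r|$. A logarithm is unavoidable.

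**Theorem C.** *Let $p=2$, $\mathcal L=(-\Delta)^s$, $N>2s$ and $\varphi(v)=v_+$. There is $c=c(N,s)>0$ such that, for every $\delta\in(0,1/e)$, equation (1.1) has a solution in $\mathbb R^N\times(-1,1)$ with $|v|\le1$ and*
$$u(0,0)-u(0,-\delta)\ge c\,|\log\delta|^{-N/(N-2s)}.$$

So the fractional Stefan problem has no interior Hölder estimate in terms of $\|v\|_\infty$ when $N>2s$. Moreover, $1$ is the best exponent of the logarithm that is valid in all dimensions. For fixed $N$ and $s$ the optimal exponent lies in $[1,N/(N-2s)]$; we do not determine it.

### 1.4. Method

We reduce the oscillation of $v$ rather than that of $u$, although $v$ may be discontinuous. As long as the oscillation of $u$ stays above a fixed size, the range of $v$ shrinks by a fixed amount at each scale. This can happen only finitely many times. The main new tool is Proposition 4, a local maximum principle that is uniform in $\varphi$.

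Several ideas are borrowed. A time-dependent bound driven by long-range interactions appears in Silvestre's barrier argument [16], and those interactions are exploited variationally in [17]. Absorbing tails into a moving level is due to Kassmann and Weidner [18]; see also [4]. Lemmas 1 and 2 adapt arguments of Alt–Luckhaus [19] and Carrillo [20]. The iteration is of De Giorgi type.

Inequalities between measurable functions are understood almost everywhere, and $p'$, $\gamma'$ denote conjugate exponents.

## 2. Three lemmas

Let $B$ be a ball and $U\subset B$ an open set. We write
$$\partial_tv+\mathcal L_Bu=g\quad\text{in }U\times(0,1)\tag{2.1}$$
if $v\in L^\infty(B\times(0,1))$, $u=\varphi(v)\in L^p(0,1;W^{s,p}(B))$, $g\in L^1_{\rm loc}(U\times(0,1))$, and
$$-\iint v\,\partial_t\zeta+\int\mathcal E_t^B(u,\zeta)\,dt=\iint g\zeta\qquad\text{for all }\zeta\in C_c^\infty(U\times(0,1)).$$
If $B'\subset B$ is a smaller ball, then by symmetry of $K$ we have $\partial_tv+\mathcal L_{B'}u=g_{B'}$ in $(U\cap B')\times(0,1)$, where
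$$g_{B'}(x,t)=g(x,t)+\int_{B\setminus B'}\Phi\big(u(y,t)-u(x,t)\big)K\,dy.\tag{2.2}$$
The same formula, with $B=\mathbb R^N$ and $g=0$, localizes (1.1).

**Lemma 1.** *Assume (2.1). Let $\theta$ be Lipschitz and nondecreasing, and let $\Theta'=\theta\circ\varphi$. For every Lipschitz $\zeta\ge0$ with compact support in $U\times(0,1)$,*
$$-\iint\Theta(v)\,\partial_t\zeta+\int\mathcal E^B_t\big(u,\theta(u)\zeta\big)\,dt\le\iint g\,\theta(u)\zeta .$$

*Proof.* Let $\psi=\theta(u)\zeta$ and $\psi_h(t)=h^{-1}\int_t^{t+h}\psi$. For small $h>0$, the function $\psi_h$ has compact support and lies in $L^p(0,1;W^{s,p}(B))$. Both $\psi_h$ and $\partial_t\psi_h$ are bounded. By mollification, $\psi_h$ is an admissible test function. Since $\Theta$ is convex,
$$-\iint v\,\partial_t\psi_h=\iint\frac{v(t)-v(t-h)}h\,\Theta'(v(t))\,\zeta\ \ge\ \iint\frac{\Theta(v(t))-\Theta(v(t-h))}h\,\zeta .$$
The right side tends to $-\iint\Theta(v)\partial_t\zeta$ as $h\to0$. The other terms converge because $\psi_h\to\psi$ in $L^p(0,1;W^{s,p}(B))$ and boundedly almost everywhere. ∎

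The next lemma includes levels that lie inside a jump of $\beta$.

**Lemma 2.** *Assume (2.1). For all but countably many $\xi\in\mathbb R$, and all $0\le\zeta\in C_c^\infty(U\times(0,1))$,*
$$-\iint(v-\xi)_+\,\partial_t\zeta+\int\mathcal E_t^B\big((u-\varphi(\xi))_+,\zeta\big)\,dt\le\iint_{\{v>\xi\}}g\zeta .$$

*Proof.* Take $\xi$ with $|\{v=\xi\}|=0$, and put $k=\varphi(\xi)$. After changing $\varphi$ outside an interval containing $\xi$ and the range of $v$, we may assume that $\varphi^{-1}(k)=[a,b]$ is compact.

Let $\theta$ be as in Lemma 1 with $0\le\theta\le1$, and put $W=\int_k^u\theta^{1/(p-1)}$. If $u(x)\ge u(y)$, then
$$\theta(u(y))\,\Phi(Du)\le\Phi(DW)\le\theta(u(x))\,\Phi(Du).$$
Hence $\Phi(Du)\,D(\theta(u)\zeta)\ge\Phi(DW)\,D\zeta$ for all $x,y$.

Use this in Lemma 1 with
$$\theta(r)=\min\{1,(1+n(r-k))_+\}\qquad\text{and with}\qquad\theta(r)=\min\{1,n(r-k)_+\}.$$
In both cases $W\to(u-k)_+$ as $n\to\infty$, and $|DW|\le|Du|$. Let $\mathcal A$ be the distribution $\zeta\mapsto\int\mathcal E^B_t((u-k)_+,\zeta)\,dt$. Dominated convergence shows that
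$$\mu_a=g\mathbf 1_{\{v\ge a\}}-\partial_t(v-a)_+-\mathcal A,\qquad\mu_b=g\mathbf 1_{\{v>b\}}-\partial_t(v-b)_+-\mathcal A$$
are nonnegative distributions. This proves the lemma if $\xi\in\{a,b\}$.

Suppose $a<\xi<b$. Put $z=(v-a)_+-(v-b)_+$ and $c=\xi-a$. Then
$$\partial_tz=g\mathbf 1_{\{a\le v\le b\}}+\mu_b-\mu_a .$$
Denoting space-time mollification by a superscript $n$, we get
$$\partial_t(z^n-c)_+\le\mathbf 1_{\{z^n>c\}}\big(g\mathbf 1_{\{a\le v\le b\}}\big)^n+\mu_b^n .$$
The set $\{z=c\}=\{v=\xi\}$ is null, so in the limit
$$\partial_t(z-c)_+\le g\mathbf 1_{\{\xi<v\le b\}}+\mu_b.$$
Finally, $(v-\xi)_+=(z-c)_++(v-b)_+$. Inserting the definition of $\mu_b$ gives the claim. ∎

Fix $\vartheta\in(s,\min\{1,\sigma\})$, depending only on $s$ and $p$, and put $\kappa=(\vartheta-s)/N$. Write $[W]$ for the Gagliardo seminorm of $W^{s,p}(\mathbb R^N)$.

**Lemma 3.** *If $W\in W^{s,p}(\mathbb R^N)$ and $|\{W\ne0\}|\le Y<\infty$, then*
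$$\iint_{\mathbb R^N\times\mathbb R^N}\frac{|DW|^{p-1}}{|x-y|^{N+\sigma-\vartheta}}\,dx\,dy\le C\,[W]^{p-1}\,Y^{\frac1p+\kappa}.$$

*Proof.* We may assume $Y>0$. Choose $r$ with $|B_r|=2Y$. The function $W$ vanishes on at least half of each ball $B_r(x)$, so $[W]^p\ge c\,r^{-\sigma}\|W\|_p^p$.

By Hölder's inequality, the region $|x-y|<r$ contributes at most
$$[W]^{p-1}\Big(2Y\int_{|z|<r}|z|^{\vartheta p-N-\sigma}dz\Big)^{1/p}=C[W]^{p-1}Y^{1/p}r^{\vartheta-s}.$$
The remaining region contributes at most
$$Cr^{\vartheta-\sigma}\int|W|^{p-1}\le Cr^{\vartheta-\sigma}\|W\|_p^{p-1}Y^{1/p}\le C[W]^{p-1}Y^{1/p}r^{\vartheta-s}.\qquad∎$$

## 3. A maximum principle without lateral boundary conditions

The next result says that if $\varphi$ varies little near the top of the range of $v$, then $v$ almost obeys the upper bound predicted by the ordinary differential equation $\partial_tv=g$.

**Proposition 4.** *Given $A\ge1$ and $\delta\in(0,1)$, there is $\varepsilon\in(0,1)$, depending only on the data, $A$ and $\delta$, with the following property.*

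*Assume $\Lambda^{-1}\le|x-y|^{N+\sigma}K\le\Lambda$ for $x,y\in B_2$. Let $\partial_tv+\mathcal L_{B_2}u=g$ in $B_1\times(0,1)$, and let $m$ be absolutely continuous on $[0,1]$. Suppose that:*

1. *$v\le0$ in $B_2\times(0,1)$, and $\varphi(0)-\varphi(-1)\le\varepsilon$;*
2. *$m(0)=0$, $m\ge-1$, $\int_0^1|m'|\,dt\le A$, and $\int_0^1\|g(t)\|_{L^\infty(B_1)}dt\le A$;*
3. *$g(x,t)\le m'(t)$ whenever $x\in B_1$ and $v(x,t)>m(t)$.*

*Then $v\le m+2\delta$ in $B_{1/2}\times(0,1)$.*

*Proof.* Constants $C$ depend only on the data, $A$ and $\delta$. For $j\ge0$ put
$$\rho_j=\tfrac12+2^{-j-1},\qquad B^j=B_{\rho_j},\qquad m_j(t)=m(t)+\delta t+\delta(1-2^{-j}),$$
$$Y_j=\operatorname*{ess\,sup}_{0<t<1}\big|\{x\in B^j:\ v(x,t)>m_j(t)\}\big|.$$
Let $\Gamma=\max\{N+\sigma+1,(p+3)/\kappa\}$. Since $m_j\le m+2\delta$, it suffices to prove
$$Y_j\le|B_1|\,2^{-\Gamma j}\qquad\text{for all }j.\tag{3.1}$$
This is clear for $j=0$. Assume it for the indices $0,\dots,j$.

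Put $h_j=2^{-j-4}$, so that $\rho_j=\rho_{j+1}+4h_j$, and let $B'=B_{\rho_{j+1}+2h_j}$. Choose smooth cutoffs $0\le\eta,\chi\le1$, with gradients bounded by $C2^j$, such that
$$\eta=1\text{ on }B^{j+1},\quad\operatorname{supp}\eta\subset B_{\rho_{j+1}+h_j},\qquad\chi=1\text{ on }B',\quad\operatorname{supp}\chi\subset B_{\rho_{j+1}+3h_j}.$$
Define
$$\delta_j=\delta2^{-j-2},\qquad\ell=m_j+\delta_j=m_{j+1}-\delta_j,\qquad w=\big(u-\varphi(\ell(t))\big)_+,\qquad W=\chi w.$$
By hypotheses 1 and 2,
$$0\le w\le\varepsilon\mathbf 1_{\{v>m_i\}}\quad\text{in }B_2\times(0,1),\qquad 0\le i\le j.\tag{3.2}$$

**Step 1. The energy bound.** We claim that
$$\int_0^1[W(t)]^p\,dt\le C\,2^{(p+1)j}\,\varepsilon\,Y_j.\tag{3.3}$$
We cannot differentiate $\varphi(\ell(t))$, so we freeze the level on short time intervals.

The total variation of $m_j$ is at most $A+1$. Hence $[0,1]$ splits into at most $C2^j$ intervals on each of which $m_j$ oscillates by at most $\delta_j$. Let $I'$ be one of them, and put $\xi=\sup_{I'}m_j$. Then $m_j\le\xi\le\ell$ on $I'$. Set
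$$\tilde w=(u-\varphi(\xi))_+,\qquad\Theta(v)=\int_\xi^v(\varphi(r)-\varphi(\xi))_+\,dr.$$
On $B_2\times I'$, both functions lie between $0$ and $\varepsilon\mathbf 1_{\{v>m_j\}}$.

Where $\tilde w(x,t)\chi(x)>0$, we have $u(y,t)-u(x,t)\le1$ for $y\in B_2$. At such points (2.2) gives $g_{B^j}\le\|g(t)\|_\infty+C2^{\sigma j}$.

Apply Lemma 1 on $B^j$ with $\zeta=\chi^p(x)\alpha(t)$, where $0\le\alpha\le1$ is a trapezoidal cutoff supported in the interior of $I'$. Since $\int|\alpha'|=2$, we obtain
$$\int\alpha\,\mathcal E_t^{B^j}(u,\tilde w\chi^p)\,dt\le C2^{\sigma j}\varepsilon Y_j.\tag{3.4}$$

Write $\bar\chi=\max\{\chi(x),\chi(y)\}$ and $\bar w=\max\{\tilde w(x),\tilde w(y)\}$. If $u(x)\ge u(y)$, then
$$\Phi(Du)\,D(\tilde w\chi^p)\ge(D\tilde w)^{p-1}D(\tilde w\chi^p),\qquad D(\tilde w\chi^p)\ge\bar\chi^pD\tilde w-p\,\bar w\,\bar\chi^{p-1}|D\chi|.$$
By Young's inequality and symmetry, for all $x,y$,
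$$\Phi(Du)\,D(\tilde w\chi^p)\ge\tfrac12\bar\chi^p|D\tilde w|^p-C\bar w^p|D\chi|^p.$$
Also $\iint_{B^j\times B^j}\bar w^p|D\chi|^pK\le C2^{pj}\varepsilon Y_j$ for $t\in I'$. Letting $\alpha\uparrow1$ in (3.4), we find
$$\int_{I'}\iint_{B^j\times B^j}\big(\bar\chi^p|D\tilde w|^p+\bar w^p|D\chi|^p\big)K\le C2^{pj}\varepsilon Y_j .$$

On $I'$ we have $w\le\tilde w$ and $|Dw|\le|D\tilde w|$, because $\ell\ge\xi$. Thus $|DW|\le\bar\chi|D\tilde w|+\bar w|D\chi|$ on $B^j\times B^j$. Pairs with one point outside $B^j$ contribute at most $C2^{\sigma j}\varepsilon^pY_j$ to $[W(t)]^p$. Summing over the intervals $I'$ proves (3.3).

**Step 2. The source on $B'$.** Let $x\in\operatorname{supp}\eta$ and $v(x,t)>\ell(t)$. Then $u(y,t)-u(x,t)\le w(y,t)$. Moreover:

- $|x-y|\ge h_0$ for $y\in B_2\setminus B^0$;
- $|x-y|\ge h_i$ for $y\in B^i\setminus B^{i+1}$ with $i<j$;
- $|x-y|\ge h_j$ for $y\in B^j\setminus B'$.

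By (2.2), hypothesis 3, (3.2) and the induction hypothesis,
$$g_{B'}(x,t)\le m'(t)+C\varepsilon^{p-1}\Big(1+\sum_{i=0}^j2^{(N+\sigma)i}Y_i\Big)\le m'(t)+C\varepsilon^{p-1}.$$
The last constant does not depend on $j$. Choose $\varepsilon$ so small that $C\varepsilon^{p-1}\le\delta$. Since $\ell'=m'+\delta$,
$$g_{B'}\le\ell'\qquad\text{where }\eta>0\text{ and }v>\ell.\tag{3.5}$$

**Step 3. An $L^1$ estimate at the moving level.** Take $0\le\varrho\in C_c^\infty(0,\delta_j/2)$ with $\int\varrho=1$, and put
$$P(a)=\int(a-\xi)_+\,\varrho(\xi)\,d\xi.$$
Then $P'\ge0$, $P=0$ on $(-\infty,0]$, and $P\ge\delta_j/2$ on $[\delta_j,\infty)$.

Apply Lemma 2 on $B'$ with $\zeta=\eta(x)\alpha(t)\varrho(\xi-\ell(t))$, where $0\le\alpha\in C_c^\infty(0,1)$. The time factor is absolutely continuous, which suffices by mollification in $t$. Integrate in $\xi$, using
$$\int(v-\xi)_+\,\varrho'(\xi-\ell)\,d\xi=\int\mathbf 1_{\{v>\xi\}}\,\varrho(\xi-\ell)\,d\xi=P'(v-\ell).$$
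The result is
$$\begin{aligned}-\iint P(v-\ell)\,\eta\,\alpha'\le{}&\iint P'(v-\ell)\,(g_{B'}-\ell')\,\eta\,\alpha\\&-\int\alpha\int\varrho(\xi-\ell)\,\mathcal E^{B'}_t\big((u-\varphi(\xi))_+,\eta\big)\,d\xi\,dt .\end{aligned}$$

The first term on the right is nonpositive by (3.5). In the second term only levels $\xi>\ell(t)$ occur, and for these $|D(u-\varphi(\xi))_+|\le|DW|$ on $B'\times B'$. Since $|D\eta|\le C2^j|x-y|^\vartheta$, Lemma 3 gives
$$\frac d{dt}\int P(v-\ell)\,\eta\,dx\le C2^j\,[W(t)]^{p-1}\,Y_j^{\frac1p+\kappa}\qquad\text{in }\mathcal D'(0,1).$$

The integral on the left vanishes for small $t$, because $v\le0<\ell(0)$. Integrating in time and using (3.3) and Hölder's inequality, we get
$$\frac{\delta_j}2\,Y_{j+1}\le C2^j\big(2^{(p+1)j}\varepsilon Y_j\big)^{1/p'}Y_j^{\frac1p+\kappa}.$$
Therefore, by the choice of $\Gamma$,
$$Y_{j+1}\le C\varepsilon^{1/p'}2^{(p+3)j}Y_j^{1+\kappa}\le C\varepsilon^{1/p'}2^{-\Gamma j}.$$
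For $\varepsilon$ small, independently of $j$, this gives (3.1) for $j+1$. ∎

## 4. Shrinking the range of $v$

In this section $(u,v)$ solves (1.1), and all cylinders are compactly contained in $\Omega\times I$.

**Lemma 5.** *There are $\varepsilon_1,c_1\in(0,\frac14)$, depending only on the data, with the following property. Let $0<r\le\frac16$, $d>0$ and $a<b$. Put*
$$J=[\varphi(a),\varphi(b)],\qquad\omega=|J|,\qquad\tau=d\,r^\sigma\omega^{1-p},$$
*where we assume $\omega>0$. Suppose that $a\le v\le b$ in $B_{3r}\times(-\tau,0)$, that*
$$\varphi(b)-\varphi(b-d)\le\varepsilon_1\omega,\qquad\varphi(a+d)-\varphi(a)\le\varepsilon_1\omega,\tag{4.1}$$
*and that*
$$\int_{-\tau}^0\int_{|y|>3r}\frac{\operatorname{dist}(u(y,t),J)^{p-1}}{|y|^{N+\sigma}}\,dy\,dt\le\varepsilon_1d.\tag{4.2}$$
*Then either $v\le b-c_1d$ throughout $B_{r/2}\times(-\tau/4,0)$, or $v\ge a+c_1d$ throughout that cylinder.*

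*Proof.* The hypotheses are symmetric under $(u,v,\varphi)\mapsto(-u,-v,-\varphi(-\,\cdot))$. We may therefore assume that $u$ is at most the midpoint of $J$ on at least half of $(B_{3r}\setminus B_{2r})\times(-\tau,0)$.

Replace $v$, $u$ and $K$ by
$$\frac{v(rx,\tau(t-1))-b}d,\qquad\frac{u(rx,\tau(t-1))-\varphi(b)}\omega,\qquad r^{N+\sigma}K(rx,ry,\tau(t-1)),$$
and rescale $\varphi$ accordingly. The choice of $\tau$ preserves the equation. The kernel keeps its upper bound, and it satisfies the lower bound on all of $B_3\times B_3$.

Now $v\le0$ and $-1\le u\le0$ in $B_3\times(0,1)$. Also $\varphi(0)=0$ and $\varphi(-1)\ge-\varepsilon_1$. Put
$$f(t)=\frac{|\{y\in B_3\setminus B_2:\ u(y,t)\le-\frac12\}|}{|B_3\setminus B_2|},\qquad H(t)=\int_{|y|>3}\frac{\operatorname{dist}(u(y,t),[-1,0])^{p-1}}{|y|^{N+\sigma}}\,dy.$$
Then $\int_0^1f\ge\frac12$ and $\int_0^1H\le\varepsilon_1$.

We have $\partial_tv+\mathcal L_{B_2}u=g$ in $B_1\times(0,1)$, where
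$$g(x,t)=\int_{|y|>2}\Phi\big(u(y,t)-u(x,t)\big)K\,dy,\qquad|g|\le C(1+H(t)).$$

If $v(x,t)>-1$, then $u(x,t)\ge-\varepsilon_1$. In that case $u(y,t)-u(x,t)\le-\frac14$ on the set defining $f(t)$. Elsewhere, $u(y,t)-u(x,t)\le\varepsilon_1+\operatorname{dist}(u(y,t),[-1,0])$. Hence on $\{v>-1\}$,
$$g(x,t)\le-c_0f(t)+C_0\big(\varepsilon_1^{p-1}+H(t)\big),$$
where $c_0\in(0,1)$ and $C_0$ depend only on the data.

Let $m(t)$ be the integral of the right side from $0$ to $t$. Then $m\ge-1$, and hypotheses 2 and 3 of Proposition 4 hold with $A$ depending only on the data. Take $\delta=c_0/32$. Choose $\varepsilon_1$ smaller than the resulting $\varepsilon$, and so small that $C_0(\varepsilon_1^{p-1}+\varepsilon_1)\le c_0/8$.

For $t\ge\frac34$ we have $\int_0^tf\ge\frac14$, so $m(t)\le-c_0/8$. Proposition 4 gives $v\le-c_0/16$ in $B_{1/2}\times(\frac34,1)$. Take $c_1=c_0/16$. ∎

We now iterate Lemma 5. Fix $\lambda\in(0,\frac16]$, depending only on the data, with $2^{p-1}\lambda^\sigma\le\frac14$. Consider a cylinder $B_R\times(-R,0)$ with $R\le\frac12$, a radius $0<r_0\le R/3$, and numbers $d_0\ge d_1\ge\dots>0$. To an interval $[a_j,b_j]$ associate
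$$J_j=[\varphi(a_j),\varphi(b_j)],\quad\omega_j=|J_j|,\quad r_j=\lambda^jr_0,\quad\tau_j=d_jr_j^\sigma\omega_j^{1-p},\quad Q_j=B_{3r_j}\times(-\tau_j,0).$$
The interval $[a_0,b_0]$ is the one fixed in §1.3, and we assume $\omega_0>0$. Put
$$F(t)=\int_{|y|>R}\frac{\operatorname{dist}(u(y,t),J_0)^{p-1}}{|y|^{N+\sigma}}\,dy .$$

**Lemma 6.** *There is $\varepsilon_2\in(0,\varepsilon_1]$, depending only on the data, with the following property. Suppose that*
$$\tau_0\le R,\qquad\int_{-4^{-j}\tau_0}^0F\,dt\le\varepsilon_2d_j\quad\text{for all }j\ge0.\tag{4.3}$$
*Then there is a finite or infinite sequence of nested intervals $[a_j,b_j]$ such that*
$$\omega_j>0,\qquad a_j\le v\le b_j\ \text{ in }Q_j,\qquad b_{j+1}-a_{j+1}=b_j-a_j-c_1d_j .$$
*The sequence continues past the index $j$ if and only if*
$$\max\{\varphi(b_j)-\varphi(b_j-d_j),\ \varphi(a_j+d_j)-\varphi(a_j)\}\le\varepsilon_2\omega_j.\tag{4.4}$$

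*Proof.* We construct the intervals inductively, together with the bounds
$$\omega_{i+1}\ge(1-\varepsilon_2)\omega_i,\qquad\tau_{i+1}\le\tau_i/4.\tag{4.5}$$
Suppose the intervals up to index $j$ have been constructed. If (4.4) fails, stop. Otherwise (4.1) holds on $Q_j$, and we verify (4.2).

Put $e_n=(1-\varepsilon_2)^{-n}-1$, and let $-\tau_j<t<0$. For $y\in B_{3r_i}\setminus B_{3r_{i+1}}$ with $i<j$,
$$\operatorname{dist}(u,J_j)\le\omega_i-\omega_j\le e_{j-i}\,\omega_j .$$
For $|y|>3r_0$ we have $\operatorname{dist}(u,J_j)\le e_j\omega_j+\operatorname{dist}(u,J_0)$, and the last term vanishes in $B_R$. So the left side of (4.2) is at most
$$C\tau_j\,\omega_j^{p-1}r_j^{-\sigma}\,S+C\int_{-\tau_j}^0F\,dt\le C(S+\varepsilon_2)\,d_j,\qquad S=\sum_{n\ge1}e_n^{p-1}\lambda^{\sigma(n-1)}.$$
Since $e_n^{p-1}\lambda^{\sigma n}\le4^{-n}$, dominated convergence gives $S\to0$ as $\varepsilon_2\to0$. Thus (4.2) holds if $\varepsilon_2$ is small.

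Lemma 5 moves one endpoint of $[a_j,b_j]$ inward by $c_1d_j$. Call the new interval $[a_{j+1},b_{j+1}]$. Condition (4.4) gives $\omega_{j+1}\ge(1-\varepsilon_2)\omega_j>0$. Hence $\tau_{j+1}/\tau_j\le2^{p-1}\lambda^\sigma\le\frac14$, which is (4.5). Finally $Q_{j+1}\subset B_{r_j/2}\times(-\tau_j/4,0)$, so the new bounds on $v$ hold in $Q_{j+1}$. ∎

## 5. Proofs of Theorems A and B

If $\omega_0=0$, then $u$ is constant in $\Omega\times I$. So assume $\omega_0>0$. We may also take $\varphi$ constant on $(-\infty,a_0]$ and on $[b_0,\infty)$.

Fix a compact set $\mathcal K$ and $R\le\frac12$ with $4R<\operatorname{dist}(\mathcal K,\partial(\Omega\times I))$. We apply Lemma 6 after translating to the origin any point within distance $2R$ of $\mathcal K$. Uniformly over these points,
$$F\le C(1+\mathcal T).$$
In particular, $\int_{-\tau}^0F\to0$ uniformly as $\tau\to0$. If $\mathcal T\in L^\gamma(I)$, then
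$$\int_{-\tau}^0F\,dt\le C\tau^{1/\gamma'}\qquad(0<\tau\le R).\tag{5.1}$$

### Proof of Theorem A

Fix $d\in(0,1]$ and take $d_j=d$ for all $j$. Choose $r_0=r_0(d)$ so small that (4.3) holds.

Each step of Lemma 6 shortens the interval by $c_1d$. The sequence therefore stops at some $j<(b_0-a_0)/(c_1d)$. At this index (4.4) fails, so
$$\operatorname*{ess\,osc}_{Q_j}u\le\omega_j\le\varpi(d)/\varepsilon_2 .$$
Put
$$r=r_0\lambda^{(b_0-a_0)/(c_1d)},\qquad\rho(d)=\tfrac12\min\{r,\ d\,r^\sigma\omega_0^{1-p}\}.$$
Since $\omega_j\le\omega_0$, the cylinder $Q_j$ contains the Euclidean space-time ball of radius $\rho(d)$ centered at $(0,-\rho(d))$.

It follows that $u$ has essential oscillation at most $\varpi(d)/\varepsilon_2$ on every ball of radius $\rho(d)$ centered within distance $R$ of $\mathcal K$. Since $\varpi(d)\to0$ as $d\to0$, this proves (a).

For (b), estimate (5.1) allows the choice $r_0=c\,d^{\gamma'/\sigma}$. Then $\rho(d)>e^{-C_1/d}$ for all $d\in(0,1]$, where $C_1$ depends only on the quantities listed in the theorem. Let $L=\log(1/|z-z'|)$.

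If $L\ge C_1$, take $d=C_1/L$ to get $|u(z)-u(z')|\le\varpi(C_1/L)/\varepsilon_2$. If $L<C_1$, then
$$|u(z)-u(z')|\le\varpi(b_0-a_0)\le\varpi\big(C_1(b_0-a_0)/L\big).$$
In both cases, subadditivity of $\varpi$ gives the bound $C\varpi(1/L)$. ∎

### Proof of Theorem B

By (D), each half of a subinterval of $J_0$ carries at least the fraction $(1+C_\beta)^{-1}$ of its $d\beta$-measure. So each of its $2^n$ dyadic pieces carries at least the fraction $(1+C_\beta)^{-n}$.

Fix $n$ with $2^{-n}\le\varepsilon_2$. Choose $0<c_2\le(1+C_\beta)^{-n}$ so small that
$$\theta:=1-c_1c_2\ge4^{-1/\gamma'},$$
and put $d_j=c_2\theta^j(b_0-a_0)$. By (5.1), condition (4.3) holds for a fixed small $r_0$.

Inductively, $b_j-a_j=\theta^j(b_0-a_0)$, so $d_j=c_2(b_j-a_j)$. The two end pieces of $J_j$ of length $2^{-n}\omega_j$ therefore have $d\beta$-measure at least $d_j$. This gives (4.4), so the construction never stops.

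Thus $v$ has essential oscillation at most $\theta^j(b_0-a_0)$ on $Q_j$. This cylinder has radius $3\lambda^jr_0$ and height at least $(\theta\lambda^\sigma)^j\tau_0$. Varying the vertex as before shows that $v$ is locally Hölder continuous, with an exponent depending only on $\theta$, $\lambda$ and $\sigma$.

For every $k\ge1$, a subinterval of $J_0$ of length at least $2^{1-k}\omega_0$ contains a dyadic piece of generation $k$. Its $d\beta$-measure is therefore at least $(1+C_\beta)^{-k}(b_0-a_0)$. Hence $\varphi$ is Hölder continuous with exponent $\log2/\log(1+C_\beta)$, and $u=\varphi(v)$ is locally Hölder continuous as well.

It remains to derive (D) from (1.2) on an interval $[-M,M]$. The uniform convergence theorem and Karamata's integral theorem [21, §§1.2, 1.5], together with the continuity and positivity of $\beta'$ away from $0$, give
$$\beta'(r)\asymp\beta'(\rho)\quad\text{for }\rho/3\le|r|\le\rho\le M,\qquad\int_{-\rho}^\rho\beta'\le C\rho\,\beta'(\rho).$$
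Let $E\subset[-M,M]$ be an interval and $\rho_E=\sup_E|r|$. Then
$$\int_E\beta'\asymp|E|\,\beta'(\rho_E).$$
Indeed, if $|E|\le\rho_E/2$, this follows from the first estimate. Otherwise $E$ contains an interval of length $\rho_E/2$ on which $|r|\ge\rho_E/2$, which gives the lower bound, and the second estimate gives the upper bound.

Adjacent intervals of equal length have values of $\rho_E$ within a factor $3$ of each other. This proves (D). ∎

## 6. Proof of Theorem C

We prescribe a shrinking ball of ice, solve the fractional heat equation outside it, and then compute the latent heat that produces this motion. Constants depend only on $N$ and $s$.

Let $\mathcal E$ be the bilinear form of $(-\Delta)^s$. Its heat kernel satisfies $0\le G_\tau\le C\tau^{-N/(2s)}$. We use M. Riesz's formula for the equilibrium measure of a ball [22, Ch. II, §3]. For a suitable $c_{N,s}>0$, the density
$$\nu_1(x)=c_{N,s}(1-|x|^2)^{-s}\mathbf 1_{B_1}(x)$$
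has a potential $\Psi=\int_0^\infty G_\tau*\nu_1\,d\tau$ that equals $1$ on $B_1$, is radially nonincreasing, and has finite energy. It satisfies $(-\Delta)^s\Psi=\nu_1$. In particular,
$$\int\nu_1|\zeta|=\mathcal E(\Psi,|\zeta|)\le C\|\zeta\|_{H^s}.\tag{6.1}$$

Put $L=|\log\delta|>1$ and $R(t)=\rho\,|t|^{1/(2s)}$, where $\rho\in(0,1]$ will be chosen below. For $-1\le t\le-\delta$ set
$$\psi(x,t)=\Psi(x/R(t)),\qquad\nu(x,t)=R(t)^{-2s}\nu_1(x/R(t)).$$
For $-\delta<t\le1$ set $\psi=\nu=0$. Then $(-\Delta)^s\psi=\nu$, and $\psi$ is nonincreasing in $t$. Let $\psi_0$ and $\nu_0$ be the values at $t=-1$.

**Step 1. An obstacle problem.** We construct functions $z$ and $\mu$ on $\mathbb R^N\times(-1,1)$ with
$$\partial_tz+(-\Delta)^sz=\mu,\qquad z(-1)=\psi_0,\qquad0\le\mu\le\nu,\qquad\psi\le z\le1.\tag{6.2}$$

Let $H_n$ be continuous and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[1+\frac1n,\infty)$. Consider
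$$\partial_ty+(-\Delta)^sy+\nu\big(H_n(\psi_0-y)-1\big)=\nu_0-\nu,\qquad y(-1)=0 .$$
By (6.1), the spatial operator is bounded and hemicontinuous from $H^s$ to $H^{-s}$. It is monotone, and its pairing with $y$ is at least $\mathcal E(y,y)$. The right side lies in $L^2(-1,1;H^{-s})$. The existence theorem for monotone evolution equations [23, Prop. III.4.1] therefore gives a solution $y_n\in L^2(-1,1;H^s)$ with $\partial_ty_n\in L^2(-1,1;H^{-s})$.

The function $z_n=\psi_0-y_n$ solves
$$\partial_tz_n+(-\Delta)^sz_n=\nu H_n(z_n).$$
We claim that $\psi\le z_n\le1+\frac1n$.

Let $e$ be either $\psi-z_n$ or $z_n-1-\frac1n$. Then $e=\pm y_n+f$, where $f\le0$ is nonincreasing in time and has bounded energy. Hence $e_+\le|y_n|$ and $e_+\in L^2(-1,1;H^s)$. Extend $y_n$ and $f$ to $t<-1$ by their initial values. By convexity,
$$\tfrac12\big(e_+(t)^2-e_+(t-h)^2\big)\le\pm e_+(t)\big(y_n(t)-y_n(t-h)\big).$$
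Divide by $h$, integrate, and let $h\to0$. For almost every $t$ this gives
$$\tfrac12\|e_+(t)\|_2^2\le\pm\int_{-1}^t\langle\partial_ty_n,e_+\rangle=-\int_{-1}^t\mathcal E(e,e_+)\le0 .$$
The equality holds because, on $\{e>0\}$, we have $H_n(z_n)=1$ in the first case and $H_n(z_n)=0$ in the second. This proves the claim.

Along a subsequence, $H_n(z_n)\rightharpoonup H$ weakly-$*$ in $L^\infty$, with $0\le H\le1$. By (6.1), $\nu H_n(z_n)\rightharpoonup\mu:=\nu H$ in $L^2(-1,1;H^{-s})$. By linearity of the heat equation, $y_n$ converges weakly in $L^2(-1,1;H^s)$ to some $y$, and $z=\psi_0-y$ satisfies (6.2).

**Step 2. The temperature recovers by time $0$.** Duhamel's formula gives
$$z(t)=\int_{t+1}^\infty G_\tau*\nu_0\,d\tau+\int_{-1}^tG_{t-\tau}*\mu(\tau)\,d\tau .$$
Since $\|\nu(t)\|_1=CR(t)^{N-2s}$ for $t\le-\delta$, we get for $t\ge0$
$$z\le C\rho^{N-2s}\Big(1+\int_\delta^1\frac{d\tau}\tau\Big)\le C_2\,\rho^{N-2s}L,\qquad C_2\ge1 .$$
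Choose $\rho=(2C_2L)^{-1/(N-2s)}$. Then $z\le\frac12$ for $t\ge0$.

**Step 3. The enthalpy.** Define
$$u=1-z,\qquad v(x,t)=u(x,t)-\int_t^1\mu(x,\tau)\,d\tau .$$
Then $0\le u\le1$ and $\partial_tv+(-\Delta)^su=0$.

If the integral in the definition of $v$ is nonzero, then $t<-\delta$ and $|x|<R(t)$, because $R$ decreases on $[-1,-\delta]$. At such points $\psi=1$, so $u=0$. Hence $u=v_+$.

Changing variables from $t$ to $R$,
$$\int_{-1}^1\nu(x,t)\,dt=2s\,\rho^{-2s}\int_{\rho\delta^{1/(2s)}}^{\rho}\nu_1(x/R)\,\frac{dR}R\le C\rho^{-2s}L .$$
Indeed, the range $|x|<R<2|x|$ contributes at most a constant to the last integral, since $s<1$, and $\nu_1(x/R)\le C$ for $R\ge2|x|$. Therefore
$$|v|\le M:=C\,L^{N/(N-2s)}.$$

The pair $(u/M,v/M)$ solves (1.1) with $\varphi(v)=v_+$, and $|v/M|\le1$. By Theorem A, $u$ is continuous. It vanishes on $\{|x|<R(t),\ t<-\delta\}$ and is at least $\frac12$ for $t\ge0$. Thus
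$$\frac{u(0,0)-u(0,-\delta)}M\ge\frac1{2M}=c\,|\log\delta|^{-N/(N-2s)}.\qquad∎$$
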